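\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PM}{\mathbb{P}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Ls}{\mathsf{L}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof} of #1.}
\newcommand{\fin}{\hfill$\Box$\medskip}

\title{The stationary profile of randomly perturbed\\ hyperbolic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A positive diagonal matrix with a rotationally invariant random perturbation generates a Markov process on a sphere. The weight that its Furstenberg measure gives to the least expanding directions is determined up to constant factors, for every dimension, every spectrum and every coupling constant bounded away from~$1$. No spectral gap is needed. The same formula holds for each single direction if and only if the size of the perturbation is deterministic. In that case it also gives the exact high-dimensional limit, which has a condensation transition.
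\end{abstract}

\section{Setting, main results and comments}

Let $\Ls\geq2$ and $d=\Ls+1$. This paper concerns the process
$$
v_n=\Tt_n\cdot v_{n-1}=\frac{\Tt_nv_{n-1}}{\|\Tt_nv_{n-1}\|}\,,\qquad \Tt_n=\Rr(\one+\lambda r_nU_n)\,,
$$
on $\mathbb S^{\Ls}\subset\mathbb R^d$, introduced by Dorsch and Schulz-Baldes \cite{DS}. The matrix $\Rr=\operatorname{diag}(\kappa_1,\dots,\kappa_d)$ has entries $\kappa_1\geq\dots\geq\kappa_d>0$, and $\lambda\in(0,1)$. The $U_n$ are Haar distributed on $\mathrm O(d)$, the $r_n$ are copies of a $[0,1]$-valued variable $r\not\equiv0$, and all of them are independent. The process has a unique invariant probability measure $\mu$ that is even under $v\mapsto-v$, the Furstenberg measure \cite{BL}. The $j$th coordinate $v(j)$ is called the $j$th channel (the coordinates are listed in the opposite order in \cite{DS}). For $1\leq\Ls_\af\leq d$, let $\af(v)$ consist of the $\Ls_\af$ least expanding channels. We write $j\in\af$ for $j>d-\Ls_\af$.

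The question is how large $\af(v_N)$ is at late times. The main theorem of \cite{DS} takes a partition $d=\Ls_\af+\Ls_{\mathfrak b}+\Ls_{\mathfrak c}$ with $(\Ls_\af,\Ls_{\mathfrak b})\neq(1,1)$ and a positive gap $\gamma=\min\{1,\kappa^2_{\Ls_{\mathfrak c}}/\kappa^2_{d-\Ls_\af+1}-1\}$. It states that, for $\lambda\leq\frac14$ and large $N$,
\begin{equation}\label{eq-DS}
\E\|\af(v_N)\|^2\leq2\Big(\frac{\Ls+1}{\Ls_\af+\Ls_{\mathfrak b}}\Big)^{\frac{\Ls_\af+\Ls_{\mathfrak b}-2}{\Ls_{\mathfrak c}+2}}\Big(\frac6\gamma\,\frac{\Ls_\af}{\Ls_{\mathfrak c}}\,\lambda^2\Big)^{\frac{\Ls_{\mathfrak c}}{\Ls_{\mathfrak c}+2}}.
\end{equation}
De Moor, Dorsch and Schulz-Baldes \cite{DDS} later reached the power $\lambda^2$ for complex matrices $e^{\lambda\mathcal P_n}\Rr$. For vectors their bound is $10\lambda^2$ divided by a relative gap. It requires $\lambda<2^{-13}$ and further conditions linking $\lambda$ to the spectrum and to the noise. Both results are upper bounds in terms of a single gap.

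Here the true order of magnitude is found for all parameters. Set
$$
s=\lambda^2\,\E r^2\,,\qquad\sigma^2=s/d\,.
$$
There is exactly one $z>\kappa_1^2$ for which the numbers
\begin{equation}\label{eq-p}
p_j=\frac{\sigma^2\kappa_j^2}{z-\kappa_j^2}\qquad\text{satisfy}\qquad\sum_{j=1}^dp_j=1\,,
\end{equation}
and $z\leq(1+s)\kappa_1^2$. Put $p_\af=\sum_{j\in\af}p_j$ and $\eps_j=1-\kappa_j^2/z$. Throughout, an arbitrary $\lambda_0<1$ is fixed and $\lambda\leq\lambda_0$. The letters $c,C$ denote positive constants that depend {\sl only on $\lambda_0$} and may change from line to line.

\begin{theo}\label{th-main}
For all $\Ls$, $\Ls_\af$, $\Rr$, $\lambda\leq\lambda_0$ and every law of $r$,
$$
c\,p_\af\;\leq\;\int\mathrm d\mu(v)\,\|\af(v)\|^2\;\leq\;C\,p_\af\,.
$$
The same bounds hold for $\E\|\af(v_N)\|^2$, for all $v_0$ and all $N\geq N_0\log(2/p_\af)$. Here $N_0$ depends only on $\Ls$, $\lambda$ and the law of $r$.
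\end{theo}

Since $z>\kappa_1^2$, this contains the order predicted heuristically in \cite{DS}.

\begin{coro}\label{co-gap}
Suppose that $\gamma'=\min\{1,\kappa_1^2/\kappa^2_{d-\Ls_\af+1}-1\}$ is positive. Then
$$
\E\|\af(v_N)\|^2\;\leq\;C\,\frac{\Ls_\af}{\Ls+1}\,\frac{\lambda^2\,\E r^2}{\gamma'}
$$
for all $v_0$ and all $N$ beyond a time that depends only on $\Ls$, $\lambda$ and the law of $r$.
\end{coro}

As $\gamma'\geq\gamma$, the corollary improves on \eqref{eq-DS}, up to the value of $C$, whenever \eqref{eq-DS} is non-trivial. It is sharp if $\kappa_1^2/\kappa_j^2-1=\gamma'\geq s$ for all $j\in\af$. Theorem~\ref{th-main} also covers gaps that vanish or are far smaller than $\lambda^2$.

It is natural to ask for the weights $m_j=\int\mathrm d\mu(v)\,v(j)^2$ of the single channels. This is a finer problem, because changing $\lambda$ by a few percent can take $p_1$ from order $1$ to order $d^{-1}$. The answer depends on the law of $r$.

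\begin{theo}\label{th-channel}
{\rm(i)} If $r$ is almost surely constant, then $c\,p_j\leq m_j\leq C\,p_j$ for all $j=1,\dots,d$.

\noindent{\rm(ii)} For every other law of $r$ and every $\lambda$, there is a sequence of matrices $\Rr$ with $d\to\infty$ along which $m_1/p_1\to\infty$.
\end{theo}

In high dimension the constants can be removed, and $\|\af(v)\|^2$ is self-averaging.

\begin{theo}\label{th-LLN}
Let $r$ be almost surely constant and $\eps_\af=\min_{j\in\af}\eps_j$. Then
$$
\int\mathrm d\mu(v)\,\big|\|\af(v)\|^2-p_\af\big|\;\leq\;C\Big(\frac{\lambda^2}{\eps_\af\sqrt{\Ls+1}}\Big)^{\frac1{13}}.
$$
\end{theo}

\begin{coro}\label{co-cond}
Fix $\lambda$, a constant $r$ and $\kappa_1=1$. Suppose that $d^{-1}\sum_j\delta_{\kappa_j^2}$ converges weakly to $\rho$ as $d\to\infty$. Let $z_\infty$ be the least $\zeta\geq1$ with $\int\mathrm d\rho(x)\frac{sx}{\zeta-x}\leq1$. If $v$ has law $\mu$, then weakly in probability
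$$
\sum_jv(j)^2\,\delta_{\kappa_j^2}\;\longrightarrow\;\frac{sx}{z_\infty-x}\,\mathrm d\rho(x)+w\,\delta_1\,,\qquad w=\max\Big\{0,\,1-\int\mathrm d\rho(x)\,\frac{sx}{1-x}\Big\}.
$$
\end{coro}

Thus a positive fraction of the weight condenses at the top of the spectrum exactly when $s$ lies below an explicit threshold.

The profile \eqref{eq-p} and this threshold are not new in themselves. The vector $p$ is the fixed point of the map $(w_j)\mapsto(\kappa_j^2(w_j+\sigma^2))$ followed by normalization. This is Kingman's model of selection and mutation \cite{Kin}, and a random $r$ corresponds to the version studied by Yuan \cite{Yua}. What is proved here is that $p$ describes $\mu$ uniformly in all parameters. Part (ii) of Theorem~\ref{th-channel} rests on the heavy tails of random affine recursions, a mechanism known from \cite{Kes,DH}. One step of the proof compares the top Lyapunov exponent with the growth rate of second moments. Drogin \cite{Dro} obtained a comparison of this kind for a block Anderson model by a different method. The process $v_n$ is also a noisy power iteration, for which \cite{HP,BDWY} give upper bounds when the noise is small relative to a gap.

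The results have some limitations. The constants and the exponent $\frac1{13}$ are not optimized, and no useful estimate of $N_0$ is given. Rotational invariance is used throughout, whereas \cite{DDS} treats more general noise and Grassmannians, with an explicit time. The dependence of $C$ on $\lambda_0$, however, cannot be dropped. Take $d=3$, $r\equiv1$, $\kappa_1=1$ and $\kappa_2=\kappa_3\to0$. Then $m_3/\kappa_3^2$ tends to $\lambda^2\,\E\,\xi(3)^2(1+\lambda\xi(1))^{-2}$ with $\xi$ uniform on $\mathbb S^2$, and this diverges as $\lambda\uparrow1$.

\section{Outline of the proofs of Theorems~\ref{th-main} and \ref{th-channel}}

The lemmata and propositions of this section are proved in Sections~\ref{sec-3} and \ref{sec-4}. The first one reduces everything to the invariant measure. We write $\mu(f)=\int\mathrm d\mu\,f$.

\begin{lemma}\label{le-Doeblin}
There is an $N_1$, depending only on $\Ls$, $\lambda$ and the law of $r$, such that $|\E f(v_N)-\mu(f)|\leq2e^{-N/N_1}$ for all $v_0$, all $N$ and all even measurable $f:\mathbb S^\Ls\to[0,1]$. Moreover, $v(1)\neq0$ for $\mu$-almost all $v$.
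\end{lemma}

Multiplying $\Rr$ by a scalar changes neither the process nor $p$, so from now on $z=1$. With $u=\Rr^2$ one then has
$$
u_j=1-\eps_j\,,\qquad p_j=\sigma^2u_j/\eps_j\,,\qquad u_1\geq\tfrac12\,.
$$
The vectors $x_t=\Tt_t\cdots\Tt_1v_0$ obey
$$
x_t=\Rr\big(x_{t-1}+\sqrt{d\tau_t}\,\|x_{t-1}\|\,\xi_t\big)\,,\qquad\tau_t=\lambda^2r_t^2/d\,,
$$
where the $\xi_t=U_tv_{t-1}$ are uniform on the sphere and independent of each other and of the $r_n$. Let $\E_t$ denote the conditional expectation given the past up to time $t$.

All quadratic forms below are given by diagonal matrices $B=\operatorname{diag}(B_1,\dots,B_d)$, and $B[x]=\langle x,Bx\rangle$. Inside $\mu(\cdot)$, the symbol $B$ stands for the function $v\mapsto B[v]$. The projection onto channel $i$ is $P_i$, and $p=\operatorname{diag}(p_j)$. Define
$$
\Phi_\tau B=uB+\tau\tr(uB)\one\,,\qquad\Phi=\Phi_{\sigma^2}\,,\qquad A=(\one-u)^{-1}.
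$$
Then $\E_tB[x_{t+1}]=(\Phi B)[x_t]$, and \eqref{eq-p} gives
\begin{equation}\label{eq-eigen}
\Phi A=A\,,\qquad\tr(p\,\Phi B)=\tr(pB)\,.
\end{equation}
Set $h^{(t)}=\Phi^t\one$, $a_0=1$, $a_{t+1}=\sigma^2\tr(uh^{(t)})$ and $G_t=a_0+\dots+a_t$. By induction,
\begin{equation}\label{eq-h}
h^{(t)}=\sum_{l=0}^ta_l\,u^{t-l}\,,\qquad\Phi^tP_i=u_i^tP_i+\sigma^2u_i\sum_{l=1}^tu_i^{l-1}h^{(t-l)}\,.
\end{equation}
So the second moments of $x_t$ are explicit. The difficulty lies in dividing by $\|x_t\|^2$. Two estimates on a single kick serve this purpose. In both of them $y=x+\sqrt{d\tau}\,\xi$, with $x\in\mathbb R^d$, $\tau\geq0$ and $\xi$ uniform on the sphere.

\begin{lemma}\label{le-kick}
Let $B\geq0$ and $\bar B=B[x]+\tau\tr B>0$. If $-B\leq W\leq B$, then
$$
\operatorname{Var}W[y]\leq4\tau\|B\|\bar B\,,\qquad\E\log B[y]\geq\log\bar B-C\,\tau\|B\|/\bar B\,.
$$
\end{lemma}

\begin{lemma}\label{le-ratio}
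Let $P$ be a coordinate projection of rank $k\geq7$ with $PP_i=0$. Let $F,B\geq0$ with $\tr B>8\|B\|$. Whenever the denominators on the right are positive,
$$
\E\,\frac{y(i)^2}{P[y]}\leq\frac{x(i)^2+\tau}{P[x]+(k-6)\tau}\,,\qquad\E\,\frac{F[y]}{B[y]}\leq\frac{F[x]+\tau\tr F}{B[x]+\tau(\tr B-8\|B\|)}\,.
$$
\end{lemma}

The second bound of Lemma~\ref{le-ratio} returns a quotient of quadratic forms and can therefore be iterated. So can the variance bound. With $\Phi^+_\tau B=\Phi_\tau B+2\tau\|uB\|\one$, it gives for $B\geq0$ and fixed values of the $r_n$
\begin{equation}\label{eq-L2}
\big(\E_tB[x_n]^2\big)^{\frac12}\leq\big(\Phi^+_{\tau_{t+1}}\cdots\Phi^+_{\tau_n}B\big)[x_t]\,.
\end{equation}
The matrix $A^+=((1+2\eps_1)\one-u)^{-1}$ satisfies $\sigma^2u_1A_1^+=p_1/3$ and $\sigma^2u_jA_j^+\leq p_j$. Hence
\begin{equation}\label{eq-Aplus}
\Phi^+_{\sigma^2}A^+\leq(1+2\eps_1)A^+\,,\qquad\tfrac13A\leq A^+\leq A\,.
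\end{equation}

Next let $\chi=-\int\mathrm d\mu(v)\,\E\log\|\Tt v\|^2$, so that $-\chi/2$ is the top Lyapunov exponent. For positive definite $B$, invariance of $\mu$ shows that the mean of $\log(B[\Tt v]/B[v])$ equals $-\chi$. Since $\log t\leq t-1$,
\begin{equation}\label{eq-log}
\mu\Big(\frac{B-\Phi B}{B}\Big)\leq\chi\,.
\end{equation}
The choice $B=A$ shows $\chi\geq0$. Upper bounds on $\chi$ come from a variant of Khas'minskii's lemma \cite{Kha}.

\begin{lemma}\label{le-Kha}
Let $(Q_t)_{0\leq t\leq n}$ be a positive martingale and let $W_t\geq0$ be adapted. Suppose that $\E_tQ_n^2\leq\Lambda^2Q_t^2$ and $\E_t\sum_{t\leq l<n}W_l\leq KQ_t$ for all $t$, with constants $\Lambda,K>0$. Then $\E\sum_{t<n}W_t/Q_t\leq12\Lambda^2K$.
\end{lemma}

\begin{proposi}\label{pr-chi}
For every law of $r$, one has $\chi\leq C\eps_1$ and $m_i\leq C\eps_1/\eps_i$ for all $i$.
\end{proposi}

Since $\eps_1=\sigma^2u_1/p_1$, this bound on $m_i$ has the right order if $p_1$ and $u_i$ are of order $1$. If the weight is shared by many channels, one compares $v(j)^2$ with the weight of the first $k$ channels instead. For $7\leq k<j$, set
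$$
q_{k,j}=\frac{\sigma^2}{u_k/u_j-1+k\sigma^2/14}\,.
$$

\begin{lemma}\label{le-cut}
If $k\geq7$ and $\sum_{j>k}q_{k,j}\leq\frac12$, then $m_j\leq2q_{k,j}$ for all $j>k$.
\end{lemma}

The following selection rule supplies a suitable $k$. Put $b_j=\sigma^{-2}\log(1/u_j)$ and $M=560^2$.

\begin{lemma}\label{le-select}
For $7\leq n\leq d$, there is a $k\in\{7,\dots,n\}$ with $b_k\leq b_7+Mn$ and $\sum_{k<j\leq n}q_{k,j}\leq\frac14$.
\end{lemma}

\begin{lemma}\label{le-tiny}
There is a $u_*\in(0,1)$, depending only on $\lambda_0$, such that $u_i\leq u_*$ implies $m_i\leq Cp_i$.
\end{lemma}

Together these give the upper bound in the tail of $p$.

\begin{proposi}\label{pr-upper}
There is a $\delta>0$, depending only on $\lambda_0$, such that $\sum_{j\geq i}p_j\leq\delta$ implies $m_i\leq Cp_i$.
\end{proposi}

The lower bound combines Proposition~\ref{pr-chi} with a martingale inequality of Burkholder.

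\begin{proposi}\label{pr-lower}
If $\mu(h^{(t)})\leq\Lambda$ for all $t\leq\lceil1/\eps_i\rceil$, then $m_i\geq c_\Lambda p_i$, where $c_\Lambda>0$ depends only on $\Lambda$ and $\lambda_0$. Furthermore, $\sum_{j\leq i}p_j\geq\frac12$ implies $m_i\geq cp_i$.
\end{proposi}

\pf{Theorem~\ref{th-main} and Corollary~\ref{co-gap}}
Let $m_\af=\sum_{j\in\af}m_j$. If $p_\af\leq\delta$, then Proposition~\ref{pr-upper} applies to every $i\in\af$. Otherwise $m_\af\leq1\leq p_\af/\delta$.

For the lower bound, let $i_0$ be the first index with $\sum_{j\leq i_0}p_j\geq\frac12$. Then also $\sum_{j\geq i_0}p_j\geq\frac12$, and Proposition~\ref{pr-lower} gives
$$
m_\af\geq c\sum_{j\in\af,\;j\geq i_0}p_j\geq c\min\{p_\af,\tfrac12\}\geq\tfrac c2\,p_\af\,.
$$
The error in Lemma~\ref{le-Doeblin} is at most $m_\af/2$ once $N\geq N_1\log(4/m_\af)$. Together with the lower bound for $\lambda_0=\lambda$, this gives the statement for finite $N$. For the corollary, use $p_j\leq\sigma^2/\gamma'$ for $j\in\af$ and take $N\geq N_1\log(2/\sigma^2)$.
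\fin

Now let $r$ be constant, so that $\tau_t=\sigma^2$. For single channels one cannot afford to lose a constant factor in $\sigma^2$, as Lemma~\ref{le-cut} does. The argument uses the quantities
$$
S=\tr(pA)\,,\qquad G=\frac1{S\eps_1}\,,\qquad\eta=\frac{p_1}S=\sigma^2u_1G\,.
$$
From $S\geq p_1/\eps_1$ and $S\geq\sigma^{-2}\sum_jp_j^2\geq\sigma^{-2}p_1d^{-1/2}$ one gets
\begin{equation}\label{eq-eta}
\sigma^2u_1G^2\leq1/S\,,\qquad\eta\leq\min\{\eps_1,\lambda^2d^{-1/2}\}\,.
\end{equation}

\begin{lemma}\label{le-renewal}
The sequence $(a_t)$ is non-increasing and bounded below by $1/S$. For $n=\lceil1/\eps_1\rceil$ one has $G_n\leq4n/S$. Moreover, $h^{(t)}\leq16G\one$ for all $t$.
\end{lemma}

\begin{proposi}\label{pr-chi2}
If $r$ is constant, then $\chi\leq C\eta$ and $\mu(h^{(T)}/A)\leq C/S$ for all $T\geq0$.
\end{proposi}

The key step is to iterate Lemma~\ref{le-ratio} until $G_t$ is comparable to $G$. This time is short enough for the losses $8\|B\|$ to cost only a factor $2$ in total. It is also long enough for the denominator to dominate $A/S$.

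\begin{proposi}\label{pr-compare}
Let $r$ be constant, let $T$ be the first $t\geq0$ with $G_t\geq G/4$, and put $F=\Phi^TP_i$ and $B=A/S+GF$. Then $\E\,v_T(i)^2\leq22\,F[v_0]/B[v_0]$ for every $v_0$.
\end{proposi}

\pf{Theorem~\ref{th-channel}(i)}
With $F$ and $B$ as in Proposition~\ref{pr-compare}, one has $B-\Phi B=G(\eps_iF-\sigma^2u_ih^{(T)})$. By \eqref{eq-log} and Proposition~\ref{pr-chi2},
$$
G\eps_i\,\mu(F/B)\leq\chi+G\sigma^2S\,\mu(h^{(T)}/A)\leq CG\sigma^2\,.
$$
Integrating Proposition~\ref{pr-compare} over $\mu$ therefore gives $m_i\leq C\sigma^2/\eps_i=Cp_i/u_i$. This is the upper bound if $u_i>u_*$, and Lemma~\ref{le-tiny} covers the other channels. It follows that $\mu(h^{(t)})\leq C\tr(ph^{(t)})=C$ for all $t$. Proposition~\ref{pr-lower} now gives the lower bound.
\fin

\section{Details of the proof of Theorem~\ref{th-main}}\label{sec-3}

\pf{Lemma~\ref{le-Doeblin}}
Conditionally on $r>0$, the vector $(\one+\lambda rU)\cdot v$ has a density on the sphere, and the densities for different $v$ are rotations of each other \cite[Section~2]{DS}. Hence the density depends continuously on $v$ in $L^1$. So there is a $\beta<1$ such that the laws of the kicks from any two points of the cap $\{v(1)\geq\beta\}$ have common mass at least $\PM(r>0)/2$. This remains true after applying $\Rr\cdot$.

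Choose $r_0>0$ with $\PM(r\geq r_0)>0$. Let $v(1)\geq0$ and $t\in[\lambda r_0,\lambda]$. If $\xi$ is the first basis vector $e_1$, then the first coordinate of $(v+t\xi)/\|v+t\xi\|$ exceeds $\min\{v(1),\beta\}$. By compactness there is a $\theta>0$ such that the excess is at least $\theta$ whenever $\|\xi-e_1\|\leq\theta$. The map $\Rr\cdot$ never decreases $|v(1)|$. Up to a sign, the process therefore lies in the cap after $\lceil1/\theta\rceil$ steps, with a probability bounded below independently of $\Rr$ and $v_0$. This is Doeblin's condition on projective space, and the first claim follows.

Finally, invariance gives $\mu(v(1)=0)=\PM(r=0)\,\mu(v(1)=0)$, which proves the second claim.
\fin

The next two proofs use the reverse Minkowski inequality: for $q<0$, the functional $\|f\|_q=(\E f^q)^{1/q}$ is superadditive on positive functions. Both lemmata are trivial for $\tau=0$, so let $\tau>0$.

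\pf{Lemma~\ref{le-kick}}
One has $\E W[\xi]^2=((\tr W)^2+2\tr W^2)/(d(d+2))$, and the odd moments of $\xi$ vanish. Hence
$$
\operatorname{Var}W[y]\leq4\tau\|Wx\|^2+2\tau^2\tr W^2\leq4\tau\|B\|\bar B\,.
$$

Let $f=B[y]/\bar B$ and $\beta=\tau\|B\|/\bar B$. Then $\E f=1$, and $\sqrt f$ is Lipschitz in $\xi$ with constant $\sqrt{d\beta}$. By L\'evy's concentration inequality \cite{Led}, an $\ell$-Lipschitz function on the sphere differs from its mean by at most $C\ell/\sqrt d$ in $L^4$. Since $0\leq1-\E\sqrt f\leq\|\sqrt f-\E\sqrt f\|_2$, this gives $\|\sqrt f-1\|_4\leq C\sqrt\beta$.

As $d\geq3$, the density of $\sqrt d\,\xi(j)$ is even, unimodal and bounded by a universal constant. So the density of $y(j)$ is at most $C\tau^{-1/2}$ everywhere, and at most $1/|x(j)|$ on $\{|y(j)|\leq|x(j)|/2\}$. It follows that $\|y(j)^2\|_{-1/4}\geq c(x(j)^2+\tau)$. By superadditivity, $\E f^{-1/4}\leq C$. The Cauchy--Schwarz inequality now yields
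$$
-\E\log f=\E(f-1-\log f)\leq C\,\E\big[(\sqrt f-1)^2(1+f^{-1/8})\big]\leq C\beta\,.
$$
\fin

\pf{Lemma~\ref{le-ratio}}

\noindent{\bf Step 1.} {\it If $\omega$ is uniform on $\mathbb S^{k-1}$, $a\in\mathbb R^k$, $\alpha=\|a\|$ and $0<\varrho\neq\alpha$, then}
$$
\E\|a+\varrho\omega\|^{-2}\leq\big(\alpha^2+\tfrac{k-5}{k-1}\varrho^2\big)^{-1}.
$$
Write $D=\|a+\varrho\omega\|^2=\alpha^2+\varrho^2+2\alpha\varrho Y$, where $Y$ has density proportional to $(1-t^2)^{(k-3)/2}$. Integration by parts gives $\E Yg(Y)=\frac1{k-1}\E(1-Y^2)g'(Y)$. Since $D\geq\alpha^2(1-Y^2)$,
$$
1=\E\frac DD=(\alpha^2+\varrho^2)\,\E\frac1D-\frac{4\alpha^2\varrho^2}{k-1}\,\E\frac{1-Y^2}{D^2}\geq\Big(\alpha^2+\varrho^2-\frac{4\varrho^2}{k-1}\Big)\E\frac1D\,.
$$

\noindent{\bf Step 2.} {\it The first inequality.} The term of $y(i)^2$ that is linear in $\xi(i)$ drops out by symmetry. Condition on $(\one-P)\xi$ and apply Step 1 with $\varrho^2=d\tau P[\xi]$. This gives
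$$
\E\frac{y(i)^2}{P[y]}\leq\E\Big[\big(x(i)^2+d\tau\xi(i)^2\big)\,\phi\Big(\frac1{P[\xi]}\Big)\Big]\,,\qquad\phi(t)=\frac t{P[x]\,t+\frac{k-5}{k-1}d\tau}\,.
$$
The function $\phi$ is increasing and concave. Writing $\xi$ as a normalized Gaussian vector, one finds that $1/P[\xi]$ has mean $\frac{d-2}{k-2}$. Under the probability measure with density $d\,\xi(i)^2$ its mean is $\frac d{k-2}$. Jensen's inequality for these two measures and $\frac{(k-5)(k-2)}{k-1}\geq k-6$ give the claim.

\smallskip
\noindent{\bf Step 3.} {\it The second inequality.} By linearity, let $F=P_i$. Put $B'=B-B_iP_i$, $k=\lfloor\tr B'/\|B\|\rfloor\geq7$ and $b=\tr B'/k$. Then $\|B\|\leq b\leq\frac87\|B\|$. The entries of $B'/b$ lie in $[0,1]$ and sum to $k$. Hence $B'/b$ is a convex combination of coordinate projections $P$ of rank $k$ with $PP_i=0$. Step 2 and superadditivity of $\|\cdot\|_{-1}$, for the probability measure with density $y(i)^2/(x(i)^2+\tau)$, show that
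$$
\E\frac{y(i)^2}{B'[y]}\leq\frac{x(i)^2+\tau}{B'[x]+\tau b(k-6)}\leq\frac{x(i)^2+\tau}{B'[x]+\tau(\tr B'-7\|B\|)}\,.
$$
The increasing concave function $t\mapsto t/(1+B_it)$ maps $y(i)^2/B'[y]$ to $y(i)^2/B[y]$. Jensen's inequality finishes the proof.
\fin

\pf{Lemma~\ref{le-Kha}}
Let $I_t=\sum_{t\leq l<n}W_l/Q_l$. Each summand is at most $K$, and the martingale property gives $\E_tQ_nI_t\leq KQ_t$. Splitting according to whether $I_t>2K$, one finds
$$
Q_t=\E_tQ_n\leq\tfrac12Q_t+\Lambda Q_t\,\PM_t(I_t\leq2K)^{1/2}\,.
$$
Hence $\PM_t(I_t>2K)\leq1-\frac1{4\Lambda^2}$. At the first time $t$ at which $I_0-I_t$ exceeds $3Km$, it is at most $3Km+K$. So $I_0>3K(m+1)$ requires $I_t>2K$ at this stopping time. By induction, $\PM(I_0>3Km)\leq(1-\frac1{4\Lambda^2})^m$ for $m\geq0$. Summing over $m$ gives $\E I_0\leq12\Lambda^2K$.
\fin

\pf{Proposition~\ref{pr-chi}}
Let $\hat x_t=\kappa_1^{-t}x_t$, and for $t\leq n$ define
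$$
B^{t,n}=u_1^{t-n}\,\Phi_{\tau_{t+1}}\cdots\Phi_{\tau_n}P_1\,,\qquad D^{t,n}=u_1^{t-n}\,\Phi^+_{\tau_{t+1}}\cdots\Phi^+_{\tau_n}P_1\,.
$$
These matrices have non-negative, non-increasing diagonal entries. On such matrices $\|uB\|=u_1B_1$, so $\Phi^+_\tau$ acts linearly. Moreover $1\leq B_1^{t,n}\leq D_1^{t,n}\leq D_1^{0,n}$, and $D_1^{0,n}$ is non-decreasing in $n$. Let $\nu$ be the first $n$ with $D_1^{0,n}>2$. It is a stopping time for $(r_n)$, and it is almost surely finite because $D_1^{0,n}\geq\prod_{t\leq n}(1+3\tau_t)$.

\smallskip
\noindent{\bf Step 1.} {\it Fix the values of the $r_n$ and let $x_0(1)\neq0$. Then $\E\log\hat x_n(1)^2\geq\log x_0(1)^2-C$ for all $n\leq\nu$.}

First let $n<\nu$, and omit the index $n$ from $B$ and $D$. Then $D_1^t\leq2B_1^t$ for all $t$. The recursion
$$
u_1D_j^{t-1}=u_jD_j^t+\tau_t\Big(3u_1D_1^t+\sum_{l\geq2}u_lD_l^t\Big)
$$
shows by backward induction that $D^t\leq6B^t$. The martingale $Q_t=B^t[\hat x_t]$ is almost surely positive, with $Q_n=\hat x_n(1)^2$ and $Q_0\geq x_0(1)^2$. By \eqref{eq-L2}, $\E_tQ_n^2\leq36Q_t^2$.

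Put $W_t=\tau_{t+1}D_1^{t+1}\|\hat x_t\|^2$. Then $2W_t=D^t[\hat x_t]-\E_tD^{t+1}[\hat x_{t+1}]$, so that $\E_t\sum_{t\leq l<n}W_l\leq3Q_t$. Lemma~\ref{le-kick} gives $\E_t\log Q_{t+1}\geq\log Q_t-CW_t/Q_t$, and Lemma~\ref{le-Kha} bounds the sum of these losses. For $n=\nu$ there is one further step. By Lemma~\ref{le-kick} with $B=P_1$, it costs at most another constant.

\smallskip
\noindent{\bf Step 2.} {\it One has $\chi\leq C\eps_1$.}

By independence, $P_1\leq A^+/A_1^+$ and \eqref{eq-Aplus},
$$
\E D_1^{0,n}=u_1^{-n}\big((\Phi^+_{\sigma^2})^nP_1\big)_1\leq u_1^{-n}(1+2\eps_1)^n\leq e^{4n\eps_1}\,.
$$
Thus $\PM(\nu\leq n)\leq e^{4n\eps_1}-1\leq\frac12$ for $n\leq1/(10\eps_1)$, and $\E\nu\geq1/(20\eps_1)$. Start from $x_0=e_1$ and restart the construction at time $\nu$. This divides time into blocks of i.i.d.\ lengths. If $K_N$ blocks are needed to cover $[0,N]$, then Step 1 gives
$$
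\E\log\|x_N\|^2\geq N\log u_1-C\,\E K_N\,.
$$
Divide by $N$. The left side tends to $-\chi$ by Lemma~\ref{le-Doeblin}, and $\E K_N/N\to1/\E\nu$ by the elementary renewal theorem. The claim follows from $\log u_1\geq-2\eps_1$.

\smallskip
\noindent{\bf Step 3.} {\it One has $m_i\leq C\eps_1/\eps_i$.}

Let $B=A^++A_1^+P_i$, so that $B\leq2A_1^+\one$. Since $\Phi B\leq\Phi^+_{\sigma^2}A^++A_1^+u_iP_i$, \eqref{eq-Aplus} gives $B-\Phi B\geq A_1^+\eps_iP_i-2\eps_1B$. Now \eqref{eq-log} yields $\eps_im_i/2\leq\chi+2\eps_1$.
\fin

\pf{Lemma~\ref{le-cut}}
Let $\mathcal M$ be the Markov operator of the process. We use a standard comparison principle \cite{MT}: if $f,g,g'\geq0$ are finite and $\mathcal Mf\leq f-g+g'$ almost everywhere, with $\mu(g')<\infty$, then $\mu(g)\leq\mu(g')$. Indeed, by invariance $\min\{f,K\}-\min\{f-g+g',K\}$ has non-positive mean. It is bounded below by $-g'$ and tends to $g-g'$ as $K\to\infty$, so Fatou's lemma applies.

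Let $P=P_1+\dots+P_k$, $g_j(v)=v(j)^2/P[v]$ for $j>k$, and $g=\sum_{j>k}g_j$. Then $1/P[v]=1+g$, and $g$ is finite almost everywhere by Lemma~\ref{le-Doeblin}. With $\tau=\lambda^2r^2/d$, Lemma~\ref{le-ratio} and $P[v]\leq1$ give
$$
\frac{u_k}{u_j}\,\mathcal Mg_j\leq\E\,\frac{g_j}{1+(k-6)\tau}+\sigma^2(1+g)\leq\Big(1-\frac{k\sigma^2}{14}\Big)g_j+\sigma^2(1+g)\,.
$$
The last step uses $k\tau/7\leq(k-6)\tau\leq1$. For $f_j=\frac{u_kq_{k,j}}{u_j\sigma^2}\,g_j$ this reads
$$
\mathcal Mf_j\leq f_j-g_j+q_{k,j}(1+g)\,.
$$
The sum $f=\sum_jf_j$ thus satisfies $\mathcal Mf\leq f-\frac12g+\frac12$, so $\mu(g)\leq1$. Applying the principle to $f_j$ now gives $m_j\leq\mu(g_j)\leq2q_{k,j}$.
\fin

\pf{Lemma~\ref{le-select}}
As $u_k/u_j-1\geq\sigma^2(b_j-b_k)$, one has $q_{k,j}\leq14/(b_j-b_k+k)$. Let $k$ minimize $b_k-M\sqrt{nk}$ over $\{7,\dots,n\}$. Then $b_k\leq b_7+Mn$, and $b_j-b_k\geq M\sqrt n(\sqrt j-\sqrt k)$ for $k<j\leq n$.

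For $j\leq2k$ this lower bound is at least $M(j-k)/3$, whence $b_j-b_k+k\geq2\sqrt{Mk(j-k)/3}$. For $j>2k$ it is at least $M\sqrt{nj}/4$. Therefore
$$
\sum_{k<j\leq n}q_{k,j}\leq14\Big(\sqrt{\frac3M}+\frac8M\Big)\leq\frac14\,.
$$
\fin

\pf{Lemma~\ref{le-tiny}}
Let $\vartheta=(1-\lambda_0)^2/8$. Suppose first that $\kappa_{l+1}\leq\vartheta\kappa_l$ for some $l\leq\min\{6,d-1\}$. Take the least such $l$, so that $u_l\geq\vartheta^{10}/2$. Let $P=P_1+\dots+P_l$ and $\Omega=\{v:\|Pv\|\geq(1+\lambda_0)/2\}$. For $v\in\Omega$,
$$
\|P\Tt v\|\geq\kappa_l\,\frac{1-\lambda_0}2\,,\qquad\|(\one-P)\Tt v\|\leq2\vartheta\kappa_l\leq\frac{1-\lambda_0}2\,\|P\Tt v\|\,.
$$
Since $(1+t^2)^{-1/2}\geq1-t$ for $t\geq0$, it follows that $\Tt\cdot v\in\Omega$. Thus $\mu(\Omega)=1$ by Lemma~\ref{le-Doeblin}. The lower bound on $\|P\Tt v\|$ gives $m_i\leq C_1u_i(m_i+\sigma^2)$ with $C_1=C_1(\lambda_0)$. If $u_*\leq1/(2C_1)$, then $m_i\leq2C_1\sigma^2u_i\leq2C_1p_i$.

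If there is no such $l$, then $u_j\geq\vartheta^{12}/2$ for all $j\leq\min\{7,d\}$. Require also $u_*\leq u_0:=e^{-M}\vartheta^{12}/4$. Then $u_i\leq u_*$ forces $d\geq i>7$. As $d\sigma^2\leq1$, Lemma~\ref{le-select} with $n=d$ provides a $k$ with $u_k\geq e^{-M}u_7\geq2u_0\geq2u_i$. Hence $i>k$, and Lemma~\ref{le-cut} gives $m_i\leq2q_{k,i}\leq4\sigma^2u_i/u_k\leq2p_i/u_0$.
\fin

\pf{Proposition~\ref{pr-upper}}
Put $c_1=u_*/(2M+8)$ and $\delta=c_1/32$. By Lemma~\ref{le-tiny} one may assume $u_i>u_*$. If $p_1\geq\frac1{14}$, then $\eps_1\leq14\sigma^2$, and Proposition~\ref{pr-chi} gives the claim. So let $p_1<\frac1{14}$. The $p_j$ are non-increasing, so $\sum_{7<j<i}p_j\geq\frac14$. In particular $i\geq9$ and $p_7\geq1/(4i)$.

\smallskip
\noindent{\bf Case 1:} $ip_i\geq c_1$. Take $k=i-1$. For $j\geq i$ one has $u_k/u_j-1\geq u_i/u_j-1=\sigma^2u_i(p_j^{-1}-p_i^{-1})$. Also $k/14\geq i/16$. Hence
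$$
\frac1{q_{k,j}}\geq u_*\Big(\frac1{p_j}-\frac1{p_i}\Big)+\frac{c_1}{16p_i}\geq\frac{c_1}{16p_j}\,.
$$
Thus $\sum_{j>k}q_{k,j}\leq16\delta/c_1=\frac12$, and Lemma~\ref{le-cut} gives $m_i\leq32p_i/c_1$.

\smallskip
\noindent{\bf Case 2:} $ip_i<c_1$. From $\eps_j\leq\log(1/u_j)\leq\eps_j/u_j$ one gets $u_j/p_j\leq b_j\leq1/p_j$. Take $k$ from Lemma~\ref{le-select} with $n=i$. Then
$$
b_k\leq(4+M)\,i\leq\frac{u_*}{2p_i}\leq\frac{b_i}2\,.
$$
So $k<i$, and $u_k\geq\sqrt{u_j}$ for all $j\geq i$. For these $j$ it follows that $u_k-u_j\geq u_k(1-\sqrt{u_j})\geq u_*\eps_j/2$, and hence $q_{k,j}\leq2p_j/u_*$. Thus $\sum_{j>k}q_{k,j}\leq\frac14+2\delta/u_*\leq\frac12$, and Lemma~\ref{le-cut} gives $m_i\leq4p_i/u_*$.
\fin

\pf{Proposition~\ref{pr-lower}}

\noindent{\bf Step 1.} {\it If $\eps_i\geq s/2$, then $m_i\geq p_i/20$ without any further hypothesis.}

The vector $\tilde v=(\one+\lambda rU)\cdot v$ is distributed symmetrically around the axis $v$. Its angle $\Theta$ with $v$ satisfies
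$$
\sin^2\Theta=\frac{\lambda^2r^2(1-Y^2)}{1+2\lambda rY+\lambda^2r^2}\,,\qquad Y=\langle v,Uv\rangle\,,
$$
and the denominator lies between $1-Y^2$ and $4$. Hence $\beta=\E\sin^2\Theta/(d-1)$ obeys $\sigma^2/4\leq\beta\leq2\sigma^2$. By the symmetry, $\E\tilde v(i)^2=(1-d\beta)v(i)^2+\beta$. Since $\|\Rr\|\leq1$, this gives $m_i\geq u_i((1-2s)m_i+\sigma^2/4)$. Therefore $(\eps_i+2s)m_i\geq\sigma^2u_i/4$, which proves Step 1.

\smallskip
From now on let $\eps_i<s/2$ and $T=\lceil1/\eps_i\rceil$. Then $Ts\geq2$ and $u_i^T\geq\frac1{16}$.

\smallskip
\noindent{\bf Step 2.} {\it The first claim.} Let $v_0$ have law $\mu$. For $t\leq T$ one has $\E\|x_t\|^2=\mu(h^{(t)})\leq\Lambda$. By Proposition~\ref{pr-chi}, also $\E\log\|x_t\|^2=-t\chi\geq-C$. So the negative part of $\log\|x_t\|^2$ has mean at most $C+\Lambda$, and $\PM(\|x_t\|^2\geq\theta)\geq\frac12$ for $\theta=e^{-2(C+\Lambda)}$. The variable
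$$
Z=\sum_{t=1}^T\lambda^2r_t^2\,\xi_t(i)^2\,1_{\{\|x_{t-1}\|^2\geq\theta\}}
$$
satisfies $\E Z\geq T\sigma^2/2$ and $\E Z^2\leq(T\sigma^2)^2+3Ts/d^2\leq3(T\sigma^2)^2$. By the Paley--Zygmund inequality, $\PM(Z>T\sigma^2/4)\geq\frac1{48}$.

The martingale $Y_t=\kappa_i^{-t}x_t(i)$ has $\sum_{t=1}^T(Y_t-Y_{t-1})^2\geq\theta Z$. Burkholder's weak type inequality \cite{Bur} states that every martingale satisfies
$$
a\,\PM\Big(\sum_{t=1}^T(Y_t-Y_{t-1})^2>a^2\Big)\leq C\,\E|Y_T|\,,\qquad a>0\,,
$$
with a universal constant. Hence $\E|x_T(i)|\geq c(\theta T\sigma^2)^{1/2}$. By the Cauchy--Schwarz inequality,
$$
m_i=\E\frac{x_T(i)^2}{\|x_T\|^2}\geq\frac{(\E|x_T(i)|)^2}{\E\|x_T\|^2}\geq\frac{c\,\theta}\Lambda\,p_i\,.
$$

\noindent{\bf Step 3.} {\it The second claim.} If $\sum_{j\leq i}p_j\geq\frac12$, then \eqref{eq-eigen} and \eqref{eq-h} give $1=\tr(ph^{(T)})\geq\frac12u_i^TG_T$. So $h^{(t)}\leq G_T\one\leq32\cdot\one$ for $t\leq T$, and Step 2 applies with $\Lambda=32$.
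\fin

\section{Details of the proof of Theorem~\ref{th-channel}}\label{sec-4}

\pf{Lemma~\ref{le-renewal}}
The map $\Phi$ is symmetric and positive semidefinite for the scalar product $(B,B')=\tr(uBB')$. Its largest eigenvalue is $1$, because it preserves positivity and fixes $A$. By the spectral theorem, $a_{t+1}=\sigma^2(\one,\Phi^t\one)$ is non-increasing and at least $\sigma^2(\one,A)^2/(A,A)=1/S$. Also $a_1=\sum_jp_j\eps_j\leq1=a_0$. Next, \eqref{eq-eigen} and \eqref{eq-h} give
$$
2n=\sum_{t<2n}\tr(ph^{(t)})\geq G_n\sum_jp_j\,\frac{1-u_j^n}{\eps_j}\geq(1-e^{-1})\,G_nS\,.
$$
Finally, $h_j^{(t)}\leq G_n+a_n/\eps_1\leq2G_n\leq8n/S\leq16G$.
\fin

\pf{Proposition~\ref{pr-chi2}}
Let $v_0$ have law $\mu$ and $n=\lceil1/\eps_1\rceil$. We apply Lemma~\ref{le-Kha} to $Q_t=A[x_t]$ and $W_t=h^{(T)}[x_t]$. By \eqref{eq-L2} and \eqref{eq-Aplus}, one can take $\Lambda=3(1+2\eps_1)^n\leq3e^4$. By \eqref{eq-h}, $\sum_{t<n}h^{(t)}\leq G_nA$. Applying $\Phi^T$ to this shows that one can take $K=G_n$. Stationarity now gives
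$$
n\,\mu(h^{(T)}/A)\leq CG_n\leq Cn/S\,.
$$
Lemma~\ref{le-kick} with $B=uA$ and $\tau=\sigma^2$ gives $\E\log A[\Tt v]\geq\log A[v]-Cp_1/A[v]$. Integrating and using the case $T=0$ yields $\chi\leq Cp_1/S=C\eta$.
\fin

\pf{Proposition~\ref{pr-compare}}
The time $T$ is finite because $a_t\geq1/S$. Define $H^{(0)}=\one$, $\alpha_0=1$ and
$$
H^{(t+1)}=uH^{(t)}+\alpha_{t+1}\one\,,\qquad\alpha_{t+1}=\sigma^2\big(\tr(uH^{(t)})-8u_1H_1^{(t)}\big)\,.
$$
Then $H^{(t)}=\sum_{l\leq t}\alpha_lu^{t-l}$. Variation of constants gives $H^{(t)}=h^{(t)}-8\sigma^2u_1\sum_{l<t}H_1^{(l)}h^{(t-1-l)}$, and therefore
$$
\alpha_{t+1}=a_{t+1}-8\sigma^2u_1\sum_{l=0}^tH_1^{(l)}a_{t-l}\,.
$$
We claim that $a_l/2\leq\alpha_l\leq a_l$ for all $l\leq T$. Suppose that this holds up to some $t<T$. Then $0\leq H_1^{(l)}\leq G_t<G/4$ for $l\leq t$. By \eqref{eq-eta} and Lemma~\ref{le-renewal}, the subtracted term lies between $0$ and $8\sigma^2u_1G_t^2\leq1/(2S)\leq a_{t+1}/2$. The claim follows.

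For $t<T$, the entries of $uH^{(t)}$ are thus positive and non-increasing. So $\alpha_{t+1}>0$ is exactly the trace condition of Lemma~\ref{le-ratio} for $uH^{(t)}$. That lemma, with $\tau=\sigma^2\|x\|^2$, gives for all $F'\geq0$ and $x\neq0$
$$
\E\,\frac{F'[\Tt x]}{H^{(t)}[\Tt x]}\leq\frac{(\Phi F')[x]}{H^{(t+1)}[x]}\,.
$$
Iterating from $F'=P_i$ and using $H^{(T)}\geq h^{(T)}/2$, one obtains $\E\,v_T(i)^2\leq2F[v_0]/h^{(T)}[v_0]$.

It remains to show $B\leq11h^{(T)}$. By \eqref{eq-h} and Lemma~\ref{le-renewal},
$$
h_j^{(T)}\geq\frac{1-u_j^T}{S\eps_j}\qquad\text{and}\qquad4h_j^{(T)}\geq4u_j^TG_T\geq u_j^TG\geq\frac{u_j^T}{S\eps_j}\,.
$$
Adding these gives $A/S\leq5h^{(T)}$. The second chain also gives $Gu_i^TP_i\leq4h^{(T)}$. Finally, $\sum_{t<T}h^{(t)}\leq GA/4$ by the choice of $T$. So \eqref{eq-h} and \eqref{eq-eta} give
$$
G\,(F-u_i^TP_i)\leq\tfrac14\sigma^2u_1G^2A\leq\frac A{4S}\leq2h^{(T)}\,.
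$$
The sum of the three bounds is $B\leq11h^{(T)}$.
\fin

\pf{Theorem~\ref{th-channel}(ii)}
In this proof $z$ is not normalized. Let $\kappa_2=\dots=\kappa_d=1$ and $\kappa_1^{-2}=\E(1+\lambda^2r^2)^{-1}$. Since $r$ is not constant, Jensen's inequality gives $1<\kappa_1^2<1+s$. By \eqref{eq-p}, $z\geq1+(d-1)\sigma^2$, and the right side tends to $1+s$. Hence $d\,p_1$ stays bounded as $d\to\infty$.

Suppose that $d\,m_1$ is bounded along a subsequence, and let $v$ have law $\mu$. Along a further subsequence, $\sqrt d\,v(1)$ converges in law to some $Y$ with $\E Y^2<\infty$. Furthermore,
$$
\|\Rr(v+\lambda r\xi)\|^2-(1+\lambda^2r^2)=2\lambda r\langle v,\xi\rangle+(\kappa_1^2-1)\big(v(1)+\lambda r\xi(1)\big)^2
$$
tends to $0$ in probability. By invariance of $\mu$, the variable $Y$ therefore has the same law as $\kappa_1(Y+\lambda rg)(1+\lambda^2r^2)^{-1/2}$, where $g$ is standard Gaussian and $Y,r,g$ are independent. Taking second moments gives
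$$
\E Y^2=\E Y^2+\kappa_1^2\,\E\frac{\lambda^2r^2}{1+\lambda^2r^2}\,,
$$
which is impossible. Hence $d\,m_1\to\infty$.
\fin

\section{Proofs of Theorem~\ref{th-LLN} and Corollary~\ref{co-cond}}

\pf{Theorem~\ref{th-LLN}}
Let $z=1$ again and let $v_0$ have law $\mu$. Set
$$
W=\sum_{i\in\af}(P_i-p_i\one)\,,\qquad\theta=(\eta/\eps_\af)^{1/13}\leq1\,,\qquad T=\lceil\theta^{-4}/\eps_\af\rceil\,.
$$
Then $-\one\leq W\leq\one$ and $\eta T\leq2\theta^9$. By \eqref{eq-eta} and stationarity, it suffices to show that $|W[v_T]|\leq4\theta$ outside an event of probability $C\theta$. The martingale $Y_t=(\Phi^{T-t}W)[x_t]$ satisfies $W[v_T]=Y_T/\|x_T\|^2$, so this follows from the three steps below. Write $|B|_p=\sum_jp_j|B_j|$. By Theorem~\ref{th-channel}(i), $\E|B[v_0]|\leq C|B|_p$.

\smallskip
\noindent{\bf Step 1.} $\PM(|Y_0|>\theta^3)\leq C\theta$.

Remove the smallest of the $t+2$ terms of $h_j^{(t+1)}=\sum_la_lu_j^{t+1-l}$. As $(a_l)$ is non-increasing and $u_j\leq1$, the remaining terms are bounded, in order, by those of $h_j^{(t)}$. Thus $h^{(t+1)}\leq\frac{t+2}{t+1}h^{(t)}$. Since $\tr(ph^{(t)})=1$ for all $t$, it follows that $|h^{(t+1)}-h^{(t)}|_p\leq2/(t+1)$. Hence $|h^{(T-l)}-h^{(T)}|_p\leq4l/T$ for $l\leq T/2$. For $T/2<l\leq T$ the same bound is trivial. Now \eqref{eq-h} gives
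$$
|\Phi^TP_i-p_ih^{(T)}|_p\leq2p_iu_i^T+p_i\eps_i\sum_{l\geq1}u_i^{l-1}\frac{4l}T\leq\frac{6p_i}{T\eps_i}\,.
$$
Summing over $i\in\af$ yields $\E|Y_0|\leq C\theta^4$.

\smallskip
\noindent{\bf Step 2.} $\PM(|Y_T-Y_0|>\theta^3)\leq C\theta$.

One has $-h^{(l)}\leq\Phi^lW\leq h^{(l)}$. By Lemmata~\ref{le-kick} and \ref{le-renewal},
$$
\E_t(Y_{t+1}-Y_t)^2\leq64\,\eta\,\|x_t\|^2\,h^{(T-t)}[x_t]\,.
$$
Here $h^{(T-t)}[x_t]$ is a positive martingale of mean at most $C$, and $\E\|x_t\|^2\leq C$. Outside an event of probability $C\theta$, one therefore has $\max_th^{(T-t)}[x_t]\leq1/\theta$ and $\sum_{t<T}\|x_t\|^2\leq T/\theta$. The predictable quadratic variation of $Y$ is then at most $128\,\theta^7$. Stop $Y$ before this variation exceeds $128\,\theta^7$ and apply Chebyshev's inequality.

\smallskip
\noindent{\bf Step 3.} $\PM(\|x_T\|^2<\theta^2/2)\leq C\theta$.

Write $\|x_T\|^2=Z\,A[v_0]/A[v_T]$ with $Z=A[x_T]/A[v_0]$. By Proposition~\ref{pr-chi2}, $\E(Z-1-\log Z)=T\chi\leq C\theta$, so $\PM(Z<\frac12)\leq C\theta$. The same proposition gives $\PM(A[v_0]<\theta S)\leq C\theta$. Finally, $\mu(A)\leq C|A|_p=CS$ gives $\PM(A[v_T]>S/\theta)\leq C\theta$.
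\fin

\pf{Corollary~\ref{co-cond}}
For $\zeta>1$, the sums $\sum_j\sigma^2\kappa_j^2/(\zeta-\kappa_j^2)$ converge to $\int\mathrm d\rho(x)\frac{sx}{\zeta-x}$. This limit is smaller than $1$ for $\zeta>z_\infty$ and larger than $1$ for $1<\zeta<z_\infty$. Hence $z\to z_\infty$.

Let $t<1$ with $\rho(\{t\})=0$, and take $\af=\{j:\kappa_j^2\leq t\}$. Then $p_\af\to\int_{[0,t]}\mathrm d\rho(x)\frac{sx}{z_\infty-x}$, and $\eps_j\geq1-t$ for $j\in\af$. By Theorem~\ref{th-LLN}, $\|\af(v)\|^2$ has the same limit in probability. The measure in the statement is a probability measure on $[0,1]$ with this distribution function on $[0,1)$, and the claim follows.
\fin

\end{document}
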